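\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Bayesian brittleness by homothety\\ and Selberg formulas by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Owhadi and Scovel proved a quantitative brittleness theorem for priors under which the first $n$ moments of a random measure on $[0,1]$ are uniformly distributed: after one observation at resolution $\delta$, the posterior mean can be within $O(\delta^{1/(2n+1)})$ of its largest possible value. We give a short proof which compares the moment space with two homothetic copies of itself and never computes its volume. It uses Lagrange interpolation in place of Markov--Kre\u{\i}n representations, Jacobian determinants and Selberg integrals. It also improves the exponent to $1/(n+2)$, the best possible for a bound valid at every data point.

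The reproducing kernel identities and Selberg formulas which arose from the original proof can be separated from the moment problem as well. We derive them from a single polynomial identity, which expresses that the residues of a rational function add up to zero.

\tableofcontents

\section{Introduction}

Bayesian sensitivity analysis asks how far a posterior value can move when the prior ranges over a given class. Owhadi, Scovel and Sullivan \cite{OSS} showed that, for classes defined by finitely many features of the unknown distribution, it can often move as far as the quantity of interest itself. Owhadi and Scovel \cite{OS} then made this brittleness quantitative. Their main theorem \cite[Thm.~3.6]{OS}, see also the survey \cite{survey}, concerns the mean of an unknown distribution on $[0,1]$ and the priors under which its first $n$ moments are uniform on the moment space $M^n$. It states that, after one sample is observed at resolution $\delta$, the supremum of the posterior means is at least
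\begin{equation}\label{eq_os}
1-4e\Bigl(\frac{2n\delta}{e}\Bigr)^{\frac1{2n+1}}.
\end{equation}

The proof in \cite{OS}, the only one we know of, combines a reduction theorem from \cite{OSS} with three volume estimates. One of them rests on the distribution of the first moment on $M^n$, taken from Chang, Kemperman and Studden \cite{CKS}. The hardest says that most points of $M^n$ have a representing measure with no mass near the observation. It is obtained by parameterizing $M^n$ with principal representations, computing their Jacobians, and estimating ratios of Selberg integrals, separately for odd and even $n$.

Our first purpose is to prove \eqref{eq_os} without these tools. The measures which put mass at least $\e$ at the data point and a further $1-2\e$ at $1$ have moments filling a copy of $M^n$ scaled by $\e$. The measures which avoid the observation have moments covering a copy of $M^n$ scaled by $1-O(\delta)$. Indeed, Lagrange interpolation replaces a Dirac mass near the data point by a combination of Dirac masses on a grid avoiding it, and the negative weights are $O(\delta)$. A prior assembled from these two families gives Theorem \ref{thm_main}, which contains \eqref{eq_os}. The complete proof consists of Sections \ref{pf_main}--\ref{pf_gap} and uses no other result of this paper.

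Our second purpose is to reprove the Selberg formulas of \cite[Sec.~8]{OS}. There they follow from reproducing identities, found by integrating the coordinate functions over $M^n$ in a family of canonical representations. We show that the integrands in these identities are divergences of explicit polynomial vector fields.

Several ideas are borrowed. Making the data unlikely except where the quantity of interest is nearly extreme is the mechanism of \cite{OSS,OS}. The observation that a prescribed atom gives a homothetic copy of $M^n$ is Letac's, and appears in the proof of \cite[Lem.~4.1]{OS}. Lagrange interpolation is a classical way to control a polynomial on a set from its values elsewhere, as in inequalities of Remez type. Integrating a divergence to obtain relations between Selberg integrals is the method of Aomoto \cite{Aomoto}. What we believe to be new is the proof of Lemma \ref{lem_gap}, the exponent $1/(n+2)$ and its optimality, and the derivation of the reproducing identities from Lemma \ref{lem_div}.

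\section{Priors and Posterior Values}

Let $\cA$ be a topological space of admissible models. The quantity of interest is a bounded Borel function $\Phi:\cA\to\R$, with supremum $\cU(\cA)$ and infimum $\cL(\cA)$. We observe that the data lie in a set $B$, and the Borel function $L:\cA\to[0,1]$ gives the probability of this event under each model. A prior is an element $\pi$ of the space $\cM(\cA)$ of Borel probability measures on $\cA$. When $\int L\,d\pi>0$, its posterior value is
\[
\E_\pi[\Phi\,|\,B]:=\frac{\int\Phi L\,d\pi}{\int L\,d\pi}.
\]
Given a Borel map $\Psi:\cA\to\mathcal{Q}$ and $\Q\in\cM(\mathcal{Q})$, write $\Psi\pi$ for the image of $\pi$ and set
\[
\cU(\Q\,|\,B):=\sup\Bigl\{\E_\pi[\Phi\,|\,B]:\ \Psi\pi=\Q,\ \int L\,d\pi>0\Bigr\}.
\]
In \cite{OS} the supremum also runs over a set $\mathfrak{Q}$ of distributions and a set $\mathfrak{D}$ of data maps $\mathbb{D}$, with $L=\mathbb{D}(\cdot)[B]$. For any $\Q\in\mathfrak{Q}$ and $\mathbb{D}\in\mathfrak{D}$, that larger supremum lies between $\cU(\Q\,|\,B)$ and $\cU(\cA)$. It is therefore enough to bound $\cU(\Q\,|\,B)$ from below.

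A \emph{lift} to $C\subset\cA$ of a finite measure $\nu$ on $\mathcal{Q}$ is a Borel measure concentrated on $C$ whose image under $\Psi$ is $\nu$. Our priors will be sums of lifts of three pieces of $\Q$.

\section{Quantitative Bayesian Brittleness}

We begin with the general criterion \cite[Thm.~3.2]{OS}, where our $h$ stands for the value $h(\delta)$ used there. The main theorem does not depend on it. We include it because the same construction proves it without the reduction theory of \cite{OSS}.

\begin{thm}\label{thm_general}
Let $\cA$ be Suslin, $\mathcal{Q}$ separable and metrizable, and $\supp\Q\subset\Psi(\cA)$. Suppose that $\tau,h,\e\ge0$ and $\e',\delta'>0$ satisfy
\begin{equation}\label{eq_hyp}
\Q\Bigl(q:\inf_{\Psi^{-1}(q)}L\le\tau\Bigr)\ge1-h,\qquad
\Q\Bigl(q:\sup_{\Psi^{-1}(q)\cap\{L>\e\}}\Phi>\cU(\cA)-\delta'\Bigr)\ge\e',
\end{equation}
and $\bigl(\cU(\cA)-\cL(\cA)\bigr)(h+\tau)\le\e\delta'\e'$. Then $\cU(\Q\,|\,B)\ge\cU(\cA)-2\delta'$.
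\end{thm}

\subsection{The mean of a distribution on the unit interval}\label{sec_example}

Let $I:=[0,1]$ and let $\cA:=\cM(I)$ carry the weak topology, in which it is compact and metrizable. Fix $n\ge1$ and define
\[
\gamma(t):=(t,t^2,\dots,t^n),\qquad \Psi(\mu):=\int\gamma\,d\mu,\qquad \Phi(\mu):=\int t\,d\mu(t).
\]
The moment space $M^n:=\Psi(\cA)\subset\R^n$ is compact and convex. It has positive volume because $1,t,\dots,t^n$ are linearly independent. Let $\Q$ be the uniform probability measure on it. For a data point $d\in I$ and a resolution $\delta>0$, let
\[
B:=\{t\in I:|t-d|<\delta\},\qquad L(\mu):=\mu(B),\qquad \eta:=2n(2e)^n\delta .
\]
The following is the main theorem.

\begin{thm}\label{thm_main}
For all $n\ge1$, $d\in I$ and $\delta>0$ we have
\begin{equation}\label{eq_new}
1-3\eta^{\frac1{n+2}}\le\cU(\Q\,|\,B)\le1
\end{equation}
and
\begin{equation}\label{eq_old}
1-4e\Bigl(\frac{2n\delta}{e}\Bigr)^{\frac1{2n+1}}\le\cU(\Q\,|\,B)\le1 .
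\end{equation}
\end{thm}

No larger exponent of $\delta$ than the one in \eqref{eq_new} is valid for all $d$.

\begin{prop}\label{prop_sharp}
For each $n\ge1$ there is $c_n>0$ such that, for $d=0$ and $0<\delta\le\frac12$,
\[
\cU(\Q\,|\,B)\le1-c_n\,\delta^{\frac1{n+2}} .
\]
\end{prop}

\section{Two Homothetic Copies of the Moment Space}

We keep the notation of Section \ref{sec_example}. The first lemma supplies measures which have a large mean and make the observation likely.

\begin{lem}\label{lem_atom}
Let $0<\e\le\frac12$ and
\[
C_1:=\bigl\{\e\delta_d+(1-2\e)\delta_1+\e\nu:\ \nu\in\cM(I)\bigr\},
\]
where $\delta_t$ is the Dirac mass at $t$. Then $L\ge\e$ and $\Phi\ge1-2\e$ on $C_1$, and $\Q(\Psi(C_1))=\e^n$.
\end{lem}

The second supplies measures which make the observation impossible.

\begin{lem}\label{lem_gap}
Let $C_2:=\{\mu\in\cM(I):\mu(B)=0\}$. Then $\Q(\Psi(C_2))\ge1-\eta$.
\end{lem}

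\begin{rmk}
Since $2n\le(2e)^n$, Lemma \ref{lem_gap} contains the Mass Infimum Inequality \cite[Lem.~4.3]{OS}, whose lower bound is $1-(2e)^{2n}\delta$.
\end{rmk}

\section{Residues and Reproducing Kernel Identities}\label{sec_rk}

This section and the next are independent of the preceding ones. For $t\in\R^N$ and a function $\phi$ of one variable, write
\[
\Delta(t):=\prod_{i<j}(t_j-t_i),\qquad \Sigma\phi(t):=\sum_{j}\phi(t_j),
\]
and let $t^{(j)}$ be $t$ with its $j$-th coordinate deleted. Empty products equal $1$, empty sums equal $0$, and $I^0$ is a point of mass $1$. Everything that follows comes from one identity.

\begin{lem}\label{lem_div}
Let $N\ge0$, let $a$ be a polynomial of degree $s\ge2$ with $s$ distinct real zeros, and let $\phi$ be a polynomial of degree at most $2N+s-2$. For each zero $y$ of $a$ and each $j=1,\dots,N$, define polynomials on $\R^N$ by
\[
R_y(t):=\frac{\Delta^4(t)}{a'(y)}\prod_{i}\Bigl(\frac{a(t_i)}{t_i-y}\Bigr)^2,\qquad
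F_j(t):=a(t_j)\,\Delta^4(t^{(j)})\prod_{i\ne j}a(t_i)^2(t_j-t_i)^2 .
\]
Then
\begin{equation}\label{eq_div}
\sum_{y}\bigl(2\Sigma\phi-\phi(y)\bigr)R_y
=\sum_{j=1}^N\frac{\partial}{\partial t_j}\Bigl[\bigl(2\Sigma\phi-\phi(t_j)\bigr)F_j\Bigr].
\end{equation}
\end{lem}

Two choices of $a$ produce the following polynomials, which occur in \cite{OS} as Jacobians:
\begin{align*}
\cJ_{el}(x,t)&:=\Delta^4(t)\prod_i(t_i-x)^2, &
\cJ_{eu}(x,t)&:=x(1-x)\,\cJ_{el}(x,t)\prod_it_i^2(1-t_i)^2,\\
\cJ_{ol}(x,t)&:=x\,\cJ_{el}(x,t)\prod_it_i^2, &
\cJ_{ou}(x,t)&:=(1-x)\,\cJ_{el}(x,t)\prod_i(1-t_i)^2 .
\end{align*}
We also set
\[
w(t):=\Delta^4(t)\prod_it_i^2(1-t_i)^2,\qquad
\cH(x,t):=w(t)-\cJ_{ol}(x,t)-\cJ_{ou}(x,t).
\]
In terms of the Selberg integrals
\[
S_N(\alpha,\beta,2):=\int_{I^N}\Delta^4(t)\prod_it_i^{\alpha-1}(1-t_i)^{\beta-1}\,dt,
\]
our normalizing constants are $Z_{2m-1}:=S_{m-1}(3,3,2)$ and $Z_{2m}:=S_m(3,1,2)$. In \cite{OS} they are written in the form
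\begin{equation}\label{eq_const}
Z_n=n!\,\lfloor n/2\rfloor!\,\Vol(M^n).
\end{equation}
This relation, due to Karlin and Shapley, is checked in the Appendix. It serves only to match notation. With it, the next theorem is \cite[Thm.~7.1]{OS}.

\begin{thm}\label{thm_rk}
Let $m\ge1$ and $x\in I$. For every polynomial $\phi$ of degree at most $2m-1$,
\begin{equation}\label{eq_odd}
Z_{2m-1}\,\phi(x)=\int_{I^{m-1}}\Bigl(2\Sigma\phi(t)\,\cH(x,t)+\phi(0)\cJ_{ou}(x,t)+\phi(1)\cJ_{ol}(x,t)\Bigr)dt .
\end{equation}
For every polynomial $\phi$ of degree at most $2m$,
\begin{equation}\label{eq_even}
\begin{split}
Z_{2m}\,\phi(x)={}&\int_{I^m}\Bigl(2\Sigma\phi(t)\bigl(\cJ_{el}(0,t)-\cJ_{el}(x,t)\bigr)+\phi(0)\cJ_{el}(x,t)\Bigr)dt\\
&-m\int_{I^{m-1}}\bigl(2\Sigma\phi(t)+\phi(1)\bigr)\cJ_{eu}(x,t)\,dt .
\end{split}
\end{equation}
\end{thm}

\section{The Selberg Integral Formulas}

The three theorems below are \cite[Thms.~8.1, 8.2 and 8.4]{OS}. Their deduction from Theorem \ref{thm_rk} is a condensed form of the one in \cite{OS}, given here so that the proofs are complete. The first uses only $\phi=1$.

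\begin{thm}\label{thm_s1}
For $m\ge1$, with $\Sigma t^{-1}:=\sum_it_i^{-1}$,
\begin{align*}
\int_{I^m}\Sigma t^{-1}\cdot w(t)\,dt&=\frac{S_m(5,1,2)-S_m(3,3,2)}2,\\
\int_{I^m}\Sigma t^{-1}\cdot\Delta^4(t)\prod_it_i^2\,dt&=\frac m2\,S_{m-1}(5,3,2).
\end{align*}
\end{thm}

Now let $m\ge2$, and let $\Pi_0^{2m-1}$ be the space of polynomials of degree at most $2m-1$ which vanish at $0$ and $1$.

\begin{thm}\label{thm_s2}
For each $t\in I^{m-1}$ we have $\cH(\cdot,t)\in\Pi_0^{2m-1}$. Given a basis $p_1,\dots,p_{2m-2}$ of this space, define $h_j$ by $2\cH(x,t)/Z_{2m-1}=\sum_jh_j(t)p_j(x)$. Then
\[
\int_{I^{m-1}}h_j\,\Sigma p_k=\delta_{jk},\qquad j,k=1,\dots,2m-2 .
\]
\end{thm}

An explicit system comes from the shifted Legendre polynomials and their associated polynomials of order $2$,
\[
P_k(x):=\frac1{k!}\frac{d^k}{dx^k}(x^2-x)^k,\qquad Q_k(x):=x(1-x)P_k''(x).
\]
For $t\in I^{m-1}$, let $e_i(t,t)$ be the $i$-th elementary symmetric function of the $2m-2$ numbers $t_1,t_1,\dots,t_{m-1},t_{m-1}$.

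\begin{thm}\label{thm_s3}
For $2\le k\le i\le2m-1$ let
\[
a_{ik}:=\frac{(i+k+k^2)\,(i+1)!\,(i-1)!}{(i+k+1)!\,(i-k)!},\qquad
\tilde h_k(t):=\sum_{i=k}^{2m-1}(-1)^{i+1}a_{ik}\,e_{2m-1-i}(t,t).
\]
If $j,k\in\{2,\dots,2m-1\}$ have the same parity, then
\[
\int_{I^{m-1}}\tilde h_k(t)\,\Sigma Q_j(t)\,\Delta^4(t)\prod_it_i^2\,dt
=Z_{2m-1}\frac{(k+2)!}{(8k+4)(k-2)!}\,\delta_{jk}.
\]
\end{thm}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm_general}}

Here, and nowhere else, we use the following standard fact, see \cite[Thms.~6.7.3, 7.4.1, 9.1.5]{Bogachev} and \cite{Lubin}. If $\Psi$ is a Borel map from a Suslin space to a separable metrizable space and $C$ is a Borel set, then $\Psi(C)$ is universally measurable, and every finite Borel measure concentrated on $\Psi(C)$ has a lift to $C$.

Let $C_1:=\{L>\e,\ \Phi>\cU(\cA)-\delta'\}$. The two events in \eqref{eq_hyp} are $\bigcap_{k\ge1}\Psi(\{L<\tau+1/k\})$ and $\Psi(C_1)$, so they are measurable. Let $\pi_1$ be a lift to $C_1$ of the restriction of $\Q$ to $\Psi(C_1)$. Then $c:=\int L\,d\pi_1>\e\e'$, so we can choose $\kappa>0$ with
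\[
\bigl(\cU(\cA)-\cL(\cA)\bigr)(h+\tau+\kappa)\le c\,\delta' .
\]
The set $C_2:=\{L<\tau+\kappa\}$ satisfies $\Q(\Psi(C_2))\ge1-h$. Let $\pi_2$ be a lift to $C_2$ of the restriction of $\Q$ to $\Psi(C_2)\setminus\Psi(C_1)$. Let $\pi_3$ be a lift to $\cA$ of the rest of $\Q$, which has mass at most $h$. Then $\pi:=\pi_1+\pi_2+\pi_3$ satisfies $\Psi\pi=\Q$, $\int L\,d\pi\ge c>0$, and
\[
\int\bigl(\cU(\cA)-\Phi\bigr)L\,d\pi
\le c\,\delta'+\bigl(\cU(\cA)-\cL(\cA)\bigr)(\tau+\kappa+h)
\le2\delta'\int L\,d\pi .
\]
Division by $\int L\,d\pi$ gives the assertion.

\subsection{Proof of Theorem \ref{thm_main}}\label{pf_main}

If $C\subset\cM(I)$ is compact, then every finite Borel measure $\nu$ on $\Psi(C)$ has a lift to $C$. For finitely supported $\nu$, choose a preimage of each atom. In general, $\nu$ is a weak limit of finitely supported measures on $\Psi(C)$ of the same mass. Their lifts have a weakly convergent subsequence, whose limit lifts $\nu$ because $\Psi$ is continuous.

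Fix $0<\e\le\frac12$. The sets $C_1$ and $C_2$ of Lemmas \ref{lem_atom} and \ref{lem_gap} are compact. Let
\begin{itemize}
\item $\pi_1$ be a lift to $C_1$ of the restriction of $\Q$ to $\Psi(C_1)$,
\item $\pi_2$ be a lift to $C_2$ of the restriction of $\Q$ to $\Psi(C_2)\setminus\Psi(C_1)$,
\item $\pi_3$ be a lift to $\cM(I)$ of the rest of $\Q$.
\end{itemize}
Then $\pi:=\pi_1+\pi_2+\pi_3$ satisfies $\Psi\pi=\Q$. The measure $\pi_1$ has mass $\e^n$ and is concentrated where $L\ge\e$ and $1-\Phi\le2\e$. The measure $\pi_2$ is concentrated where $L=0$, and $\pi_3$ has mass at most $\eta$. Hence
\[
\int L\,d\pi\ge\e^{n+1},\qquad \int(1-\Phi)L\,d\pi\le2\e\int L\,d\pi+\eta,
\]
and therefore
\begin{equation}\label{eq_eps}
1-\E_\pi[\Phi\,|\,B]\le2\e+\frac{\eta}{\e^{n+1}} .
\end{equation}
In particular admissible priors exist, so $0\le\cU(\Q\,|\,B)\le1$. This proves \eqref{eq_new} if $\eta^{1/(n+2)}>\frac12$. Otherwise, take $\e:=\eta^{1/(n+2)}$ in \eqref{eq_eps}.

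For \eqref{eq_old}, let $r:=4e(2n\delta/e)^{1/(2n+1)}$. We may assume that $r<1$. Since $2n+1\ge n+2$ and $4(8e)^n\ge3^{n+2}$, we have
\[
\eta=\frac{r^{2n+1}}{4(8e)^n}\le\Bigl(\frac r3\Bigr)^{n+2},
\]
so \eqref{eq_old} follows from \eqref{eq_new}.

\subsection{Proof of Lemma \ref{lem_atom}}

The atoms at $d$ and $1$ give the bounds on $L$ and $\Phi$. The subset
\[
\Psi(C_1)=\e\gamma(d)+(1-2\e)\gamma(1)+\e M^n
\]
of $M^n$ has volume $\e^n\Vol(M^n)$.

\subsection{Proof of Lemma \ref{lem_gap}}\label{pf_gap}

We may assume that $\eta<1$, so that $2\delta<\frac1{n+1}$. One of the points $d\pm\delta$ lies in $I$, and hence in an interval $[\frac k{n+1},\frac{k+1}{n+1}]$ with $0\le k\le n$. Call this point $x_k$ and extend it to the grid
\[
x_j:=x_k+\frac{j-k}{n+1}\in I,\qquad j=0,\dots,n .
\]
Every $t\in B$ satisfies $0<|t-x_k|<2\delta<\frac1{n+1}$, so no grid point lies in $B$.

The Lagrange polynomials $\ell_j(t):=\prod_{i\ne j}\frac{t-x_i}{x_j-x_i}$ reproduce polynomials of degree at most $n$, so
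\[
\sum_j\ell_j(t)=1,\qquad \sum_j\ell_j(t)\gamma(x_j)=\gamma(t).
\]
Let $t\in B$. Every factor of $\ell_k(t)$ is positive. For $j\ne k$, the numerator of $\ell_j(t)$ contains the factor $t-x_k$, and its other factors have modulus at most $1$. Thus, for all $j$,
\[
\ell_j(t)\ge-\lambda_j,\qquad\text{where}\quad \lambda_j:=\frac{2\delta\,(n+1)^n}{j!\,(n-j)!}.
\]
Since $(n+1)^n/n!=\prod_{i=1}^n(1+1/i)^i\le e^n$, the sum $\lambda:=\sum_j\lambda_j$ is at most $2\delta(2e)^n=\eta/n$.

The set $K:=\Psi(C_2)$ is compact and convex and contains $\gamma(I\setminus B)$. Put $v:=\sum_j\lambda_j\gamma(x_j)$. For $t\in B$ we have
\[
\gamma(t)+v=\sum_j\bigl(\ell_j(t)+\lambda_j\bigr)\gamma(x_j)\in(1+\lambda)K,
\]
because the weights are nonnegative and add up to $1+\lambda$. For $t\in I\setminus B$ we also have $\gamma(t)+v\in(1+\lambda)K$, because $\gamma(t)\in K$. Integrating against an arbitrary $\mu\in\cM(I)$ gives
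\[
M^n+v\subset(1+\lambda)K .
\]
Comparing volumes, we obtain $\Q(K)\ge(1+\lambda)^{-n}\ge1-n\lambda\ge1-\eta$.

\subsection{Proof of Proposition \ref{prop_sharp}}

Here $B=[0,\delta)$. Let $\Psi\pi=\Q$ and put $V:=\Vol(M^n)\le1$, $s:=V/(n2^n)$, $Y:=1-\Phi$ and $A:=\int YL\,d\pi$. Since $1-t\ge\frac12$ on $B$, we have $L\le2Y$.

We first bound $A$ from below. The substitution $t\mapsto\delta+(1-\delta)t$ induces an affine map of $M^n$ onto $K:=\Psi(C_2)$, whose linear part is triangular with diagonal entries $(1-\delta)^i$. So $\Q(K)\le1-\delta$. Moving the mass of $B$ to the point $\delta$ raises each moment of $\mu$ by at most $\delta L(\mu)$. Hence $L(\mu)\le s$ implies $\Psi(\mu)\in K+[-s\delta,0]^n$. This set is obtained from $K$ by adding $n$ coordinate segments of length $s\delta$ in turn. Each is added to a convex subset of $[-1,1]^n$, and so increases the volume by at most $2^{n-1}s\delta$. Therefore
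\[
\pi(L\le s)\le1-\delta+\frac{n2^{n-1}s\delta}{V}=1-\frac\delta2,
\qquad\text{so that}\qquad A\ge\frac{s^2\delta}4 .
\]

Next, since $0\le1-t^i\le i(1-t)$ on $I$, the condition $Y(\mu)\le y$ confines $\Psi(\mu)$ to a box of volume $n!\,y^n$. Take $y:=A^{1/(n+2)}$ and split the integral of $L$ according to whether $Y\le y$. This gives
\[
\int L\,d\pi\le2y\,\frac{n!\,y^n}V+\frac Ay=\Bigl(1+\frac{2\,n!}V\Bigr)\frac Ay .
\]
Consequently
\[
1-\E_\pi[\Phi\,|\,B]=\frac{A}{\int L\,d\pi}\ge\frac{(s^2\delta/4)^{1/(n+2)}}{1+2\,n!/V},
\]
and the right-hand side does not depend on $\pi$.

\subsection{Proof of Lemma \ref{lem_div}}

Both sides are polynomials in $t$, so we may assume that the $t_i$ are distinct and are not zeros of $a$. The rational function
\[
z\longmapsto\frac{\phi(z)}{a(z)\prod_i(z-t_i)^2}\;\Delta^4(t)\prod_ia(t_i)^2
\]
is $O(z^{-2})$ at infinity, so its residues add up to zero. Its residue at a zero $y$ of $a$ is $\phi(y)R_y$. To find its residue at $t_j$, put
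\[
u(z):=a(z)\prod_{i\ne j}(z-t_i)^2,\qquad c:=\Delta^4(t^{(j)})\prod_{i\ne j}a(t_i)^2 .
\]
Neither depends on $t_j$, and we have $\Delta^4(t)\prod_ia(t_i)^2=c\,u(t_j)^2$ and $F_j=c\,u(t_j)$. Writing $\partial_j:=\partial/\partial t_j$, the residue is
\[
c\,u(t_j)^2\Bigl(\frac\phi u\Bigr)'(t_j)=\phi'(t_j)F_j-\phi(t_j)\,\partial_jF_j .
\]
Therefore
\begin{equation}\label{eq_res}
\sum_y\phi(y)R_y=\sum_j\bigl(\phi(t_j)\,\partial_jF_j-\phi'(t_j)F_j\bigr).
\end{equation}
The case $\phi=1$ reads $\sum_yR_y=\sum_j\partial_jF_j$. Multiply it by $2\Sigma\phi$ and subtract \eqref{eq_res}. Since $\partial_j\bigl(2\Sigma\phi-\phi(t_j)\bigr)=\phi'(t_j)$, the result is \eqref{eq_div}.

\subsection{Proof of Theorem \ref{thm_rk}}

By continuity we may assume that $0<x<1$. For \eqref{eq_odd}, apply Lemma \ref{lem_div} with $N=m-1$ and $a(z)=z(z-1)(z-x)$. Then
\[
x(1-x)\,(R_0,R_1,R_x)=(\cJ_{ou},\cJ_{ol},-w),
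\]
and $F_j$ vanishes at $t_j=0$ and $t_j=1$. Integrating \eqref{eq_div} over $I^{m-1}$ thus gives
\[
\int_{I^{m-1}}\Bigl(\bigl(2\Sigma\phi-\phi(0)\bigr)\cJ_{ou}+\bigl(2\Sigma\phi-\phi(1)\bigr)\cJ_{ol}-\bigl(2\Sigma\phi-\phi(x)\bigr)w\Bigr)dt=0 .
\]
Since $\int_{I^{m-1}}w=Z_{2m-1}$, this is \eqref{eq_odd}.

For \eqref{eq_even}, take $N=m$ and $a(z)=z(z-x)$. Then $xR_x=\cJ_{el}(0,t)$ and $xR_0=-\cJ_{el}(x,t)$, while $xF_j$ vanishes at $t_j=0$ and equals $\cJ_{eu}(x,t^{(j)})$ at $t_j=1$. Integrating \eqref{eq_div} over $I^m$ gives
\begin{multline*}
\int_{I^m}\Bigl(\bigl(2\Sigma\phi-\phi(x)\bigr)\cJ_{el}(0,t)-\bigl(2\Sigma\phi-\phi(0)\bigr)\cJ_{el}(x,t)\Bigr)dt\\
=m\int_{I^{m-1}}\bigl(2\Sigma\phi+\phi(1)\bigr)\cJ_{eu}(x,t)\,dt .
\end{multline*}
Since $\int_{I^m}\cJ_{el}(0,t)\,dt=Z_{2m}$, this is \eqref{eq_even}.

\subsection{Proof of Theorem \ref{thm_s1}}

Take $\phi=1$ in \eqref{eq_odd}, with $m+1$ in place of $m$, and in \eqref{eq_even}. After cancelling a factor $2m-1$, we obtain
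\[
\int_{I^m}\cH(x,t)\,dt=0,\qquad
\int_{I^m}\bigl(\cJ_{el}(0,t)-\cJ_{el}(x,t)\bigr)dt=m\int_{I^{m-1}}\cJ_{eu}(x,t)\,dt .
\]
The two assertions are the derivatives of these identities at $x=0$, where
\begin{align*}
\partial_x\cJ_{ol}&=\Delta^4(t)\prod_it_i^4, &
\partial_x\cJ_{ou}&=-(1+2\Sigma t^{-1})\,w(t),\\
\partial_x\cJ_{el}&=-2\Sigma t^{-1}\cdot\Delta^4(t)\prod_it_i^2, &
\partial_x\cJ_{eu}&=\Delta^4(t)\prod_it_i^4(1-t_i)^2 .
\end{align*}

\subsection{Proof of Theorem \ref{thm_s2}}

The polynomial $\cH(\cdot,t)$ has degree at most $2m-1$. It vanishes at $0$ and $1$ because $\cJ_{ou}(0,t)=\cJ_{ol}(1,t)=w(t)$ and $\cJ_{ol}(0,t)=\cJ_{ou}(1,t)=0$. For $\phi=p_k$, the identity \eqref{eq_odd} becomes $p_k=\sum_j\bigl(\int h_j\,\Sigma p_k\bigr)p_j$, and it remains to compare coefficients.

\subsection{Proof of Theorem \ref{thm_s3}}

We use the classical relations (see \cite[Sec.~12.5]{Arfken})
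\begin{equation}\label{eq_orth}
Q_k(1-x)=(-1)^kQ_k(x),\qquad \int_IQ_jQ_k=\frac{(k+2)!}{(2k+1)(k-2)!}\,\delta_{jk},
\end{equation}
and the following moments, computed in the Appendix, in which $a_{ik}:=0$ for $i<k$:
\begin{equation}\label{eq_mom}
\int_IQ_k=1+(-1)^k,\qquad \int_Ix^iQ_k(x)\,dx=1-a_{ik}\quad(1\le i\le2m-1).
\end{equation}
The polynomial
\[
f(x):=x\prod_{l=1}^{m-1}(x-t_l)^2=\sum_{i=1}^{2m-1}(-1)^{i+1}e_{2m-1-i}(t,t)\,x^i
\]
satisfies $\tilde h_k(t)=f(1)-\int_IfQ_k$ by \eqref{eq_mom}. Hence
\[
g(t):=\tilde h_k(t)\,\Delta^4(t)\prod_it_i^2=w(t)-\int_I\cJ_{ol}(x,t)Q_k(x)\,dx .
\]
Let $1-t$ denote the reflection of every coordinate of $t$. Since $w(1-t)=w(t)$ and $\cJ_{ol}(1-x,1-t)=\cJ_{ou}(x,t)$, the first formulas in \eqref{eq_orth} and \eqref{eq_mom} give
\[
g(t)+(-1)^kg(1-t)=\int_I\cH(x,t)Q_k(x)\,dx .
\]
Multiply by $\Sigma Q_j(t)$ and integrate over $I^{m-1}$. As $j$ and $k$ have the same parity, the left-hand side becomes $2\int g\,\Sigma Q_j$. By \eqref{eq_odd}, the right-hand side becomes $\frac12Z_{2m-1}\int_IQ_jQ_k$. The assertion follows from \eqref{eq_orth}.

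\section{Appendix}

\subsection{The normalizing constants}

The volume formula of Karlin and Shapley \cite[Thm.~15.2]{KS} and Selberg's formula (see \cite{FW}) state that
\[
\Vol(M^n)=\prod_{k=1}^n\frac{\Gamma(k)^2}{\Gamma(2k)},\qquad
\frac{S_N(\alpha,\beta,2)}{N!}=\prod_{j=0}^{N-1}\frac{\Gamma(\alpha+2j)\Gamma(\beta+2j)\Gamma(2j+2)}{\Gamma(\alpha+\beta+2N+2j-2)}\quad(\alpha,\beta>0).
\]
Take $N=\lfloor n/2\rfloor$ and $\alpha=3$, with $\beta=3$ for odd $n$ and $\beta=1$ for even $n$. Multiply the numerator and denominator of the last product by $\prod_{k=1}^N\Gamma(2k)$. In both cases the quotient becomes $\Gamma(n+1)\prod_{k=1}^n\Gamma(k)^2/\Gamma(2k)$, which gives \eqref{eq_const}.

\subsection{Moments of the associated Legendre polynomials}

We verify \eqref{eq_mom} by the computation used in \cite{OS}. Let $k\ge2$. Integrating by parts $k$ times in the definition of $P_k$ shows that $b_i:=\int_Ix^iP_k(x)\,dx$ vanishes for $i<k$ and equals $(i!)^2/\bigl((i-k)!\,(i+k+1)!\bigr)$ for $i\ge k$. Also $P_k(1)=1$ and $P_k(0)=(-1)^k$. With $\psi(x):=x^{i+1}(1-x)$, two integrations by parts give
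\[
\int_Ix^iQ_k(x)\,dx=-\bigl[\psi'P_k\bigr]_0^1+\int_I\psi''P_k .
\]
For $i=0$ this equals $1+(-1)^k$. For $i\ge1$, using $i^2b_{i-1}=(i-k)(i+k+1)b_i$, it equals
\[
1+i(i+1)b_{i-1}-(i+1)(i+2)b_i=1-\frac{(i+1)(i+k+k^2)}{i}\,b_i=1-a_{ik}.
\]

\end{document}
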